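\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Nam}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}
\title[Quaternionic zero fiber rings]{Quaternionic zero fiber rings and modules for symplectic reflection algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Cartaya and Griffeth that the zero fiber ring of an irreducible quaternionic reflection group of rank $n$ with $N$ reflections has a quotient of dimension $(2N/n+1)^n$ coming from an irreducible module for a symplectic reflection algebra.
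\end{abstract}

\maketitle

\section{Introduction}

The \emph{zero fiber ring} of a finite group $W$ acting on a complex vector space $V$ is
$$R_W=\CC[V]/(\CC[V]^W_+),$$
the ring of functions on the fiber of $V \to V/W$ over the origin. Suppose $W$ is an irreducible real reflection group of rank $n$ and Coxeter number $h$, acting on two copies of its reflection representation. Then $R_W$ is the diagonal coinvariant ring. Haiman \cite{Hai1} conjectured that it has a natural quotient of dimension $(h+1)^n$, and Gordon \cite{Gor} proved this. For the symmetric group the quotient is the whole ring \cite{Hai2}. Gordon and Griffeth \cite{GoGr} extended Gordon's theorem to complex reflection groups, and Griffeth \cite{Gri2} improved the dimension to $(g+1)^n$, where $g=2N/n$ and $N$ is the number of reflections.

Cartaya and Griffeth \cite{CaGr} conjectured that a quotient of dimension $(g+1)^n$ exists for every irreducible \emph{quaternionic} reflection group, and that it comes from an irreducible module for a symplectic reflection algebra. They proved this in rank one, and in rank at least six by way of Cohen's classification \cite{Coh}. Cohen's exceptional groups, of ranks two to five, are among those left out, and the recent paper \cite{Gri3} still records the statement as partly conjectural. Theorem~\ref{main} below proves the conjecture for all groups by one argument, with no use of the classification. It in fact gives a quotient of $R_W$ for each element of the Namikawa Weyl group of $V/W$. The conjectured quotient belongs to the longest element.

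We pass from modules to commutative rings as Griffeth \cite{Gri1}, following \cite{Gor}, did for Garsia--Haiman modules. An irreducible module with a single invariant vector is filtered starting from that vector, and its associated graded is a quotient of $R_W$ of the same dimension. In \cite{Gri1} the dimension is known in advance from a trace identity of Etingof and Ginzburg \cite{EtGi}. Here we must construct the module and then find its dimension. We obtain it from the trivial representation through an isomorphism of spherical subalgebras, in the manner of the shift functors of \cite{BEG1} and \cite{Gor}. The isomorphism we need is due to Losev \cite{Los}.

The new step is the computation of the dimension. A general quaternionic group preserves no Lagrangian subspace, so category $\mathcal{O}$ is not available. Instead we let the parameter vary and follow traces across Losev's isomorphism. The trace identities force the dimension to be a homogeneous polynomial of degree $n$ in the parameter, measured from a suitable origin, and this accounts for the $n$th power. The tool that carries traces from one algebra to the other is the Hattori--Stallings trace, which was applied to Cherednik algebras in \cite{BEG2}.

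\section{Zero fiber rings and finite dimensional representations of symplectic reflection algebras}

\subsection{} \label{groups} Let $V$ be an $n$-dimensional vector space over the quaternions $\HH$. For $w \in \mathrm{GL}_\HH(V)$ put $d(w)=\dim_\HH V^w$. Call $w$ a \emph{reflection} if $d(w)=n-1$ and \emph{elliptic} if $d(w)=0$. Let $W \neq 1$ be a finite group generated by reflections and acting irreducibly on $V$. Write $S$ for its set of reflections, $N=|S|$ and $g=2N/n$. We regard $V$ as a complex vector space of dimension $2n$. An invariant positive definite Hermitian form on $V$ determines an invariant complex symplectic form $\omega$, and the two forms give the same orthogonal complement to any quaternionic subspace.

For $s \in S$ let $\pi_s$ be the orthogonal projection onto $(V^s)^\perp$, and put $\omega_s(u,v)=\omega(\pi_s u,v)$. Let $\pp$ be the space of conjugation invariant functions $c:S \to \CC$. If $C \subseteq S$ is a conjugacy class, then $\sum_{s \in C} \pi_s$ is self-adjoint and commutes with $W$. By irreducibility it is a real scalar, and taking traces shows that the scalar is $|C|/n$. Hence
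\begin{equation} \label{scalar}
\sum_{s \in S} c_s \omega_s=-\ell(c)\, \omega, \quad \text{where} \quad \ell(c)=-\frac{1}{n} \sum_{s \in S} c_s.
\end{equation}
We write $c_0 \in \pp$ for the constant function $-2/g$, so that $\ell(c_0)=1$.

\subsection{} \label{algebra} The \emph{symplectic reflection algebra} $H_c$ is the quotient of $TV \rtimes W$ by the relations
$$uv-vu=\omega(u,v)+\sum_{s \in S} c_s \omega_s(u,v) s \quad \hbox{for $u,v \in V$.}$$
Treating $c$ as a variable gives an algebra $\bH$ over $P=\CC[\pp]$ with fibers $H_c$. Filter these algebras by placing $V$ in degree one and $P$ and $W$ in degree zero, and use $\omega$ to identify the symmetric algebra of $V$ with $\CC[V]$. By Theorem 1.3 of \cite{EtGi},
$$\gr\, H_c=\CC[V] \rtimes W \quad \text{and} \quad \gr\, \bH=P \otimes (\CC[V] \rtimes W).$$
So $\bH$ is free over $P$, and is Noetherian of finite global dimension. Let $e=|W|^{-1} \sum_{w \in W} w$. The spherical subalgebra $\bU=e \bH e$ has associated graded $P \otimes \CC[V]^W$. It is therefore a Noetherian domain, and $\bH e$ and $e \bH$ are finitely generated $\bU$-modules.

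\subsection{} \label{namikawa} Let $\Gamma$ run over the pointwise stabilizers in $W$ of the hyperplanes $V^s$. Each $\Gamma$ is a finite subgroup of $\mathrm{SL}_2(\CC)$, and the sets $\Gamma \setminus \{1\}$ partition $S$. Under the McKay correspondence, the non-trivial irreducible representations of $\Gamma$ are the simple roots of a root system of type ADE. Let $Q_\Gamma$ be its root lattice, and let $\dim:Q_\Gamma \to \ZZ$ be the dimension function. The highest root $\theta_\Gamma$ is the regular representation minus the trivial one. For $c \in \pp$ define $\lambda_\Gamma(c) \in \mathrm{Hom}(Q_\Gamma,\CC)$ by
$$\lambda_\Gamma(c)(E)=\frac{1}{|\Gamma|}\, \mathrm{tr}_E \Big(1+\sum_{s \in \Gamma \setminus \{1\}} c_s s \Big).$$

The normalizer of $\Gamma$ in $W$ acts on $Q_\Gamma$ by diagram automorphisms. Let $\Nam_\Gamma$ be the group of those elements of the Weyl group of $Q_\Gamma$ that commute with this action. The \emph{Namikawa Weyl group} of $V/W$ is the product $\Nam$ of the groups $\Nam_\Gamma$, with one factor for each conjugacy class of subgroups $\Gamma$ (see \cite{Nam} and \cite{Bel}). The map $c \mapsto (\lambda_\Gamma(c))$ is an affine isomorphism from $\pp$ onto the direct sum, over these classes, of the normalizer invariants in $\mathrm{Hom}(Q_\Gamma,\CC)$. Through it, $\Nam$ acts on $\pp$ by affine transformations.

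For $\sigma \in \Nam$ let $\bH^\sigma$ be the $P$-algebra defined like $\bH$ with $\sigma(c)$ in place of $c$. We will use the following result.

\begin{theorem}[Losev \cite{Los}] \label{losev}
For each $\sigma \in \Nam$ there is an isomorphism of $P$-algebras $e \bH e \cong e \bH^\sigma e$.
\end{theorem}

This is the combination of two results in Section 3 of \cite{Los}. Families of filtered quantizations of $\CC[V]^W$ are pulled back from a universal family, whose base is the quotient by $\Nam$ of the direct sum above. And $eH_ce$ is the quantization with parameter $(\lambda_\Gamma(c))$.

\subsection{} \label{statement} For $\sigma \in \Nam$ define
$$g_\sigma=\frac{1}{n} \sum_\Gamma \dim(\theta_\Gamma-\sigma \theta_\Gamma) \geq 0,$$
where the sum is over all the subgroups $\Gamma$, and not only their conjugacy classes. The longest elements of the Weyl groups commute with diagram automorphisms, so they define an element $w_0 \in \Nam$. Since $w_0 \theta_\Gamma=-\theta_\Gamma$ and $\dim \theta_\Gamma=|\Gamma|-1$, we have $g_{w_0}=g$.

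\begin{theorem} \label{main}
Let $W$ be an irreducible quaternionic reflection group of rank $n$, and let $\sigma \in \Nam$.
\begin{itemize}
\item[(a)] The algebra $H_{\sigma(c_0)}$ has exactly one finite dimensional irreducible module $L_\sigma$, and each of its finite dimensional modules is a direct sum of copies of $L_\sigma$.
\item[(b)] We have $\dim L_\sigma=(g_\sigma+1)^n$ and $\dim L_\sigma^W=1$.
\item[(c)] For the filtration generated by $L_\sigma^W$, the module $\gr\, L_\sigma$ is the quotient of $R_W$ by a graded $W$-stable ideal.
\end{itemize}
In particular, $R_W$ has a quotient of dimension $(g+1)^n$, namely $\gr\, L_{w_0}$.
\end{theorem}

The proof occupies \ref{filtration}--\ref{conclusion}, throughout which $\sigma$ is fixed.

\subsection{} \label{filtration} Part (c) follows from (a) and (b) by the construction of \cite{Gri1}. Let $t$ span $L_\sigma^W$, and let $F_l L_\sigma$ be obtained by applying to $t$ the elements of $H_{\sigma(c_0)}$ of degree at most $l$. This filtration is exhaustive because $L_\sigma$ is irreducible. The graded $\CC[V] \rtimes W$-module $\gr\, L_\sigma$ is generated by the invariant vector $t$, so it is $\CC[V]/I$ for a graded $W$-stable ideal $I$. As a $W$-module it is isomorphic to $L_\sigma$. Its only invariants are therefore the constants, and so $I$ contains $\CC[V]^W_+$.

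\subsection{} \label{origin} Put $z=\sigma^{-1}(0) \in \pp$. The definition of $\lambda_\Gamma$ gives
$$|\Gamma|\, \lambda_\Gamma(0)=\dim \quad \text{and} \quad |\Gamma|\, \lambda_\Gamma(c)(\theta_\Gamma)=\dim \theta_\Gamma-\sum_{s \in \Gamma \setminus \{1\}} c_s.$$
Since $\lambda_\Gamma(z)=\lambda_\Gamma(0) \circ \sigma$, the sum of $z_s$ over $\Gamma \setminus \{1\}$ is $\dim(\theta_\Gamma-\sigma \theta_\Gamma)$. Summing over $\Gamma$, we get
\begin{equation} \label{ellz}
\ell(z)=-g_\sigma.
\end{equation}

\subsection{} \label{identities} We now record the identities satisfied by a trace, that is, a linear map vanishing on commutators. Let $w \in W$, and let $u_i,v_i$ for $1 \leq i \leq d(w)$ be a symplectic basis of $V^w$. Put $a(s,w)=\sum_i \omega_s(u_i,v_i)$. This number is independent of the basis, and is unchanged when $s$ and $w$ are conjugated simultaneously. As $w$ commutes with $u_i$, we have $[u_i,v_iw]=[u_i,v_i]w$. Summing over $i$ shows that the restriction $f$ to $W$ of a trace on $H_c$ satisfies
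\begin{equation} \label{trace}
d(w) f(w)+\sum_{s \in S} c_s a(s,w) f(sw)=0 \quad \hbox{for all $w \in W$.}
\end{equation}
Let $\cT_c$ be the space of class functions $f:W \to \CC$ satisfying \eqref{trace}. It contains the character $\chi_M$ of every finite dimensional $H_c$-module $M$.

We claim that $a(s,w) \neq 0$ implies $d(sw)=d(w)-1$. Indeed, in this case $V^w \not\subseteq V^s$, so the quaternionic line $(V^s)^\perp$ meets $(V^w)^\perp$ in zero. If $swv=v$, then $(w-1)v=(s^{-1}-1)v$ lies in both of these spaces. Hence $V^{sw}=V^s \cap V^w$, which proves the claim.

So \eqref{trace} is a recursion on $d(w)$, and it imposes no condition when $w$ is elliptic. A member of $\cT_c$ may be prescribed arbitrarily on a set $\mathcal{E}$ of representatives of the elliptic conjugacy classes, and is then given by
\begin{equation} \label{solve}
f(w)=\sum_{\gamma \in \mathcal{E}} \Phi_{w,\gamma}(c) f(\gamma),
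\end{equation}
where $\Phi_{w,\gamma} \in P$ is homogeneous of degree $d(w)$. For $f \in \cT_c$ and $x \in \pp$, let $f_x$ be the member of $\cT_x$ that agrees with $f$ on elliptic elements. Thus $f_c=f$, and $f_x(w)$ is a homogeneous polynomial in $x$ of degree $d(w)$.

For example, \eqref{scalar} gives $\sum_s x_s a(s,w)=-d(w) \ell(x)$. It follows that the trivial character $\one$ lies in $\cT_{c_0}$, and that
\begin{equation} \label{trivial}
\one_x(w)=\ell(x)^{d(w)}.
\end{equation}

\subsection{} \label{c0} By \eqref{scalar}, there is a one-dimensional $H_{c_0}$-module on which $W$ acts trivially and $V$ acts by zero. Every finite dimensional $H_{c_0}$-module $M$ is a direct sum of copies of it. To see this, take $w=1$ in \eqref{trace}. Since $a(s,1)=1$ and $c_0=-n/N$, we obtain
$$\sum_{s \in S} \chi_M(s)=N \dim M.$$
The eigenvalues of $s$ are roots of unity, so every reflection acts as the identity, and therefore so does all of $W$. Each $v \in V$ then acts as its average over $W$ does, and that average is zero.

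\subsection{} \label{existence} Let $\mm \subseteq P$ be the ideal of the point $0$, and let $\hat P$ be the completion of $P$ at $\mm$. We show that for each $f \in \cT_c$ there is a $P$-linear trace $\tau:\bH \to \hat P$ such that $\tau(w)$ is the polynomial $x \mapsto f_x(w)$ for all $w \in W$.

The algebra $H_0$ is the crossed product of a Weyl algebra by $W$. By \cite{AFLS}, its Hochschild homology vanishes in odd degrees, and $H_0/[H_0,H_0]$ has basis $\mathcal{E}$. Let $C$ be the Hochschild complex of $\bH$ over $P$, which is a complex of free $P$-modules. The complex $C/\mm^k C$ has a finite filtration whose factors are copies of $C/\mm C$, and $C/\mm C$ has no homology in degree one. So the degree zero homology of $C/\mm^k C$, which is
$$\bH/([\bH,\bH]+\mm^k \bH),$$
has dimension $|\mathcal{E}| \cdot \dim P/\mm^k$. By Nakayama's lemma it is generated by $\mathcal{E}$, and so it is free over $P/\mm^k$ with basis $\mathcal{E}$. Passing to the limit gives a $P$-linear trace $\tau:\bH \to \hat P$ with $\tau(\gamma)=f(\gamma)$ for all $\gamma \in \mathcal{E}$. The derivation of \eqref{trace} and \eqref{solve} applies to $\tau$, and gives its remaining values on $W$.

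\subsection{} \label{bimodule} Use Theorem~\ref{losev} to identify $e \bH^\sigma e$ with $\bU$, and form the bimodules
$$\bB=\bH^\sigma e \otimes_\bU e \bH \quad \text{and} \quad \bB'=\bH e \otimes_\bU e \bH^\sigma.$$
They are finitely generated as right modules, and the left and right actions of $P$ on them agree. We have $e\bB=e\bH$ and $\bB e=\bH^\sigma e$.

For each irreducible character $\mu$ of $W$ choose a corresponding primitive idempotent $p_\mu \in \CC W$. We extend class functions linearly to $\CC W$, so that $f=\sum_\mu f(p_\mu) \mu$. By Quillen's theorem on filtered rings (\cite{Qui}, Section 6, Theorem 7), the classes of the modules $p_\mu \bH$ are a basis of the Grothendieck group of finitely generated right $\bH$-modules. So there are unique integers $m_{\nu \mu}$ with
$$[p_\nu \bB]=\sum_\mu m_{\nu \mu} [p_\mu \bH].$$
Define a linear operator $T$ on class functions by
$$(Tf)(p_\nu)=\sum_\mu m_{\nu \mu} f(p_\mu).$$
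Note that $T$ does not depend on $c$. Since $e \bB=e \bH$, we have $(Tf)(e)=f(e)$.

Define $T'$ in the same way from $\bB'$. The algebra $\bH^\sigma$ is obtained from $\bH$ by an affine change of variables in $P$. Hence everything we prove about $T$ has a counterpart for $T'$, with the roles of $c$ and $\sigma(c)$ exchanged.

\subsection{} \label{tor} Let $M$ be a finite dimensional $H_c$-module. As a right $\bH$-module, $\bB$ has a finite resolution by finitely generated projective modules. So the spaces $\mathrm{Tor}_i^\bH(\bB,M)$ are finite dimensional, and almost all are zero. They are $\bH^\sigma$-modules on which $P$ acts by evaluation at $c$, that is, they are $H_{\sigma(c)}$-modules. The function $Y \mapsto \sum_i (-1)^i \dim \mathrm{Tor}_i^\bH(Y,M)$ is additive on exact sequences of right modules, and takes the value $\chi_M(p_\mu)$ on $p_\mu \bH$. Evaluating it on $p_\nu \bB$ gives
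\begin{equation} \label{virtual}
T \chi_M=\sum_i (-1)^i \chi_{\mathrm{Tor}_i^\bH(\bB,M)}.
\end{equation}

Another additive function of $Y$ is the rank of $Ye$ over the Noetherian domain $\bU$. The associated graded of $p_\mu \bH e$ is $P \otimes p_\mu \CC[V]$, which has rank $\mu(1)$ over $P \otimes \CC[V]^W$. So $p_\mu \bH e$ has rank $\mu(1)$ over $\bU$. In the same way, $p_\nu \bB e=p_\nu \bH^\sigma e$ has rank $\nu(1)$. Therefore $\sum_\mu m_{\nu \mu} \mu(1)=\nu(1)$, which says that $T$ fixes the regular character:
\begin{equation} \label{regular}
T \chi_{\mathrm{reg}}=\chi_{\mathrm{reg}}.
\end{equation}

\subsection{} \label{transport} Next we show that
\begin{equation} \label{iso}
T \cT_c \subseteq \cT_{\sigma(c)} \quad \text{and} \quad T'Tf=f \quad \hbox{for all $c \in \pp$ and $f \in \cT_c$.}
\end{equation}
Let $\tau:\bH \to \hat P$ be the trace attached to $f$ in \ref{existence}. We recall the Hattori--Stallings construction (see \cite{Bas}). An endomorphism of a finitely generated projective right $\bH$-module is given by a matrix over $\bH$, and we apply $\tau$ to the sum of the diagonal entries. For an endomorphism $\varphi$ of any finitely generated right module $Y$, we lift $\varphi$ to a finite projective resolution and take the alternating sum of these values. The result $\tau(\varphi|Y)$ is independent of the choices, is $P$-linear in $\varphi$, and vanishes on commutators. Moreover $\tau(\mathrm{id}|Y)$ depends only on the class of $Y$ in the Grothendieck group.

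Thus $\tau'(h)=\tau(h|\bB)$ defines a $P$-linear trace $\tau':\bH^\sigma \to \hat P$, and
$$\tau'(p_\nu)=\tau(\mathrm{id}|p_\nu \bB)=\sum_\mu m_{\nu \mu} \tau(p_\mu).$$
The restriction of $\tau'$ to $W$ is therefore the polynomial function $x \mapsto Tf_x$. Being a trace on $\bH^\sigma$, it satisfies \eqref{trace} with parameter $\sigma(x)$. This is an identity of polynomials in $x$, so $Tf_x \in \cT_{\sigma(x)}$ for every $x \in \pp$. Taking $x=c$ proves the first assertion.

An element $u \in \bU$ kills $(1-e)\bB$, and acts on $e\bB=e\bH$ by left multiplication. Hence $\tau'$ and $\tau$ agree on $\bU$. Applying the same construction to $\tau'$ and $\bB'$ gives a trace $\tau'':\bH \to \hat P$ that agrees with $\tau$ on $\bU$, and whose restriction to $W$ is $x \mapsto T'Tf_x$. The trace $\tau''-\tau$ vanishes on $e \bH e$, and so on $\bH e \bH$. But $H_0$ is a simple ring, so $\bH=\bH e \bH+\mm^k \bH$ for all $k$. The values of $\tau''-\tau$ therefore lie in $\bigcap_k \mm^k \hat P=0$. This proves the second assertion.

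\subsection{} \label{formula} We can now compute the effect of $T$ on dimensions. With $z=\sigma^{-1}(0)$ as in \ref{origin}, we claim that
\begin{equation} \label{dimension}
(Tf)(1)=f_{c-z}(1) \quad \hbox{for all $c \in \pp$ and $f \in \cT_c$.}
\end{equation}
Consider the polynomial $F(x)=(Tf_x)(1)$. Since $T$ does not depend on $x$, the degree of $F$ is at most $n$. The identity is the only element of $W$ with $d(w)=n$, so the part of degree $n$ of $x \mapsto f_x$ is $f_x(1) \chi_{\mathrm{reg}}/|W|$. By \eqref{regular}, the part of degree $n$ of $F$ is $f_x(1)$.

On the other hand, $Tf_x \in \cT_{\sigma(x)}$, so \eqref{solve} gives
$$F(x)=\sum_{\gamma \in \mathcal{E}} \Phi_{1,\gamma}(\sigma(x)) \cdot (Tf_x)(\gamma).$$
Here $\sigma(x)$ is a linear function of $x-z$, and $\Phi_{1,\gamma}$ is homogeneous of degree $n$. So $F$ vanishes to order at least $n$ at $z$. A polynomial of degree at most $n$ with this property is equal to its part of degree $n$ evaluated at $x-z$. Thus $F(x)=f_{x-z}(1)$, and taking $x=c$ proves the claim.

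Applying \eqref{dimension} to $\one \in \cT_{c_0}$, and using \eqref{trivial} and \eqref{ellz}, we obtain
\begin{equation} \label{power}
(T\one)(1)=\ell(c_0-z)^n=(g_\sigma+1)^n.
\end{equation}

\subsection{} \label{conclusion} Let $M$ be a finite dimensional $H_{\sigma(c_0)}$-module. By the counterpart of \eqref{virtual}, $T'\chi_M$ is an integer combination of characters of finite dimensional $H_{c_0}$-modules. By \ref{c0} it is a multiple of $\one$, and evaluating at $e$ shows that the multiple is $\dim eM$. The counterpart of \eqref{iso} now gives
$$\chi_M=TT'\chi_M=(\dim eM)\, T\one.$$
So by \eqref{power}, every such $M$ satisfies
\begin{equation} \label{all}
\dim M=(g_\sigma+1)^n \dim eM.
\end{equation}

Put $U=eH_{c_0}e$, which we have identified with $eH_{\sigma(c_0)}e$. The one-dimensional module of \ref{c0} gives a one-dimensional $U$-module $\CC_\epsilon$. Define
$$L_\sigma=H_{\sigma(c_0)}e \otimes_U \CC_\epsilon.$$
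This module is finite dimensional because $H_{\sigma(c_0)}e$ is finitely generated over $U$, and $eL_\sigma=\CC_\epsilon$. Part (b) of the theorem follows from \eqref{all}. That equation also shows that no non-zero module has smaller dimension than $L_\sigma$, so $L_\sigma$ is irreducible.

Finally, let $M$ be any finite dimensional $H_{\sigma(c_0)}$-module. The $U$-module $eM$ is the space of invariants of the finite dimensional $H_{c_0}$-module $H_{c_0}e \otimes_U eM$. By \ref{c0} it is a direct sum of copies of $\CC_\epsilon$. The source of the natural map
$$H_{\sigma(c_0)}e \otimes_U eM \longrightarrow M$$
is therefore a direct sum of copies of $L_\sigma$. The kernel and cokernel of this map are killed by $e$, so they vanish by \eqref{all}. This proves (a), and with it Theorem~\ref{main}.

\subsection{} The argument has two arithmetic consequences. First, $g_\sigma$ is an integer, since it is rational and $(g_\sigma+1)^n$ is a dimension. For $\sigma=w_0$ this recovers the integrality of $g$ proved in \cite{CaGr}.

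Second, if $c$ is a constant function then $|\Gamma|\, \lambda_\Gamma(c)=(1-c)\dim$. The diagram automorphism $-w_0$ preserves the coefficients of $\theta_\Gamma$, and hence the function $\dim$. So $w_0(c)=2-c$, and the module $L_{w_0}$ lives at the constant parameter $2+2/g$. Now let $M$ be a finite dimensional $H_c$-module, where $c=-2a/b$ with $a$ and $b$ coprime non-zero integers. By \eqref{virtual} and \eqref{dimension}, the number $(1+b/a)^n \dim M$ is an integer. Thus $a^n$ divides $\dim M$.

\subsection{Examples and limits of the method} Cohen's groups $W(Q)$, $W(R)$ and $W(U)$ have ranks $3$, $3$ and $5$, and contain $63$, $315$ and $165$ reflections. Theorem~\ref{main} gives quotients of their zero fiber rings of dimensions $43^3$, $211^3$ and $67^5$.

For a complex reflection group each $\Gamma$ is cyclic, $\Nam_\Gamma$ is the symmetric group on $|\Gamma|$ letters, and $\dim(\sigma \theta_\Gamma)$ may be any non-zero integer of absolute value less than $|\Gamma|$. Taking it to be $-1$ for every $\Gamma$ gives $g_\sigma=\frac{1}{n}\sum_\Gamma |\Gamma|$, which is the Coxeter number of \cite{GoGr}. Taking $\sigma=w_0$ gives the dimension found in \cite{Gri2}. So these two results are instances of one construction.

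The proof identifies the character of $L_\sigma$ as $T\one$, but we do not know a closed formula for $T$. It also gives no upper bound for $\dim R_W$, which is known to exceed $(g+1)^n$ already for the Weyl group of type $B_4$ \cite{Hai1}.

\end{document}
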